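\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\dR}{\mathbb R}\newcommand{\dC}{\mathbb C}\newcommand{\dZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}\newcommand{\gn}{\mathfrak n}
\newcommand{\img}{\mathbf i}\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Positivstellens\"atze for Schr\"odinger operators]{Positivstellens\"atze for Magnetic Schr\"odinger Operators with Matrix Potentials}
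\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Artin's theorem for the operators $\sum_j(p_j-A_j)^2+V$ in any number of variables, where the $A_j$ are real polynomials and $V$ is a hermitian matrix of rational functions: if such an operator is non-negative, it is a sum of hermitian squares over the skew field of the Weyl algebra. Neither strict positivity nor a condition at infinity is required. The same is shown for polynomial operators $P(p)+V(q)$ with $P$ elliptic of any order. We also answer a question of Savchuk and Schm\"udgen by exhibiting two commuting hermitian squares in the Weyl algebra whose product is not positive.
\end{abstract}

\section{Introduction}

By Artin's solution of Hilbert's 17th problem, a non-negative polynomial becomes a sum of squares after multiplication by a non-zero square. Counterparts are known for free algebras \cite{he}, for free skew fields \cite{vo} and for many algebras of matrices \cite{ss}. Much less is known for differential operators.

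Let $\cW(d)$ be the Weyl algebra with hermitian generators $q_j$ and $p_j=-\img\partial_j$, $j=1,\dots,d$, and let $\cW(d)_+$ consist of the elements which are non-negative on the Schwartz space. In the terminology of Savchuk and Schm\"udgen \cite{ss}, a \emph{Positivstellensatz of type II} holds for $x\in\cW(d)_+$ if $c^*xc\in\sum\cW(d)^2$ for some $c\ne0$. Their Problem 1 asks whether this is always so; see also \cite{s2}. Their Problem 3 asks whether $\cW(d)_+$ is closed under products of commuting elements.

The closest earlier results are Schm\"udgen's strict Positivstellens\"atze \cite{s1}, \cite{s3}. The theorem of \cite{s1} assumes that $x-\eps\in\cW(d)_+$ for some $\eps>0$ and that the leading form of $x$ in $(q,p)$ has no non-trivial real zero. The second assumption already fails for every Schr\"odinger operator whose potential has degree greater than two. The results of \cite{s3} on the Weyl algebra concern $d=1$. Obstructions to certificates without denominators have recently been studied in \cite{ke}, \cite{zk}.

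We prove the following for all $d$, with no strictness assumption.
\begin{itemize}
\item A Positivstellensatz of type II holds for every non-negative matrix operator $\sum_j(p_j-A_j(q))^2+V(q)$, where the $A_j$ are real polynomials and $V$ is a hermitian matrix polynomial. The entries of $V$ may even be rational (Theorem \ref{main}).
\item It holds for every element of $\cW(d)_+$ of order at most two with constant second order coefficients (Theorem \ref{order2}).
\item It holds for every $P(p)+V(q)\in\cW(d)_+$ with $P$ elliptic of arbitrary order (Theorem \ref{higher}).
\item Problem 3 of \cite{ss} has a negative answer (Theorem \ref{counter}).
\end{itemize}
The first item applies, for instance, to a semibounded Pauli or matrix Schr\"odinger operator with polynomial coefficients minus the exact bottom of its spectrum. We do not settle Problem 1 for arbitrary elements, and we make no claim about the kernel condition in its second part.

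The proofs use the fact that denominators with real zeros can raise the lower bound of an operator. A related observation is made in \cite[Section 4.1]{s2}.

\begin{exam}\label{osc}
Let $d=1$ and $y=p+\img\bigl(\frac1{2q}-q\bigr)$. Then
$$p^2+q^2-2=y^*y+\Bigl(\frac1{2q}\Bigr)^2,$$
although the lowest eigenvalue of $p^2+q^2$ is $1$. There is no such gain for the constant in Hardy's inequality $p^2\ge\frac1{4q^2}$. This critical behaviour already occurs for polynomial matrix potentials: the smaller eigenvalue of $\left(\begin{smallmatrix}0&1\\1&4q^2\end{smallmatrix}\right)$ is asymptotic to $-\frac1{4q^2}$.
\end{exam}

Our method is to study the operator at each ordering of the field $\dR(q_1,\dots,q_d)$. Section \ref{prel} fixes the notation, and Section \ref{walls} describes the orderings at which the critical behaviour can occur. Section \ref{hardy} writes several inequalities of Hardy type as sums of squares and extends Example \ref{osc} to variable magnetic fields. In Section \ref{test} we use test functions to bound the potential from below. The local results are glued in Section \ref{artin}. Section \ref{ho} treats higher order, Section \ref{ce} contains the counterexample, and Section \ref{probs} lists some problems.

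Several classical ideas enter. The ground state representation and IMS localization can be found in \cite{cfks}. Weights built from all derivatives of polynomial coefficients, and the associated limit operators, go back to Fefferman and Phong \cite{fe} and to Helffer and Mohamed \cite{hm}. Lemma \ref{convex} is modelled on the Br\"ocker--Prestel local-global principle \cite{pd}.

\section{Preliminaries}\label{prel}

Let $\cD$ be the skew field of fractions of the Ore domain $\cW(d)$, with the extended involution. For hermitian $X,Y\in M_n(\cD)$ we write $X\preceq Y$ if $Y-X\in\sum M_n(\cD)^2$. If $X\in M_n(\cW(d))$ and $X\succeq0$, a common right denominator gives an element $0\neq c\in\cW(d)$ with $c^*Xc\in\sum M_n(\cW(d))^2$. We shall use
\begin{align}
(a+\img h)^*(a+\img h)&=a^2+h^2+\img[a,h]\quad\text{for hermitian }a,h,\label{sq}\\
(x+y)^*(x+y)&\preceq(1+\eps)x^*x+(1+\eps^{-1})y^*y\quad\text{for real }\eps>0.\label{cs}
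\end{align}

Let $F\supseteq\dR$ be a formally real field. Its orderings form a compact space in which the sets $\{f>0\}$ are open and closed. Given an ordering, we write $f\lesssim g$ if $|f|\le C|g|$ for some real $C$, and $f\ll g$ if this holds for all real $C>0$. We write $f\approx g$ if $f\lesssim g\lesssim f$. The same notation is used in the real closure. The ring $\cO=\{f\in F:f\lesssim1\}$ is a valuation ring, with residue map $\st:\cO\to\dR$.

Let $H(F)$ be the intersection of the rings $\cO$ over all orderings. By compactness, each element of $H(F)$ is bounded by one real constant at all orderings. Put $K=\dR(q_1,\dots,q_d)$ and $H=H(K)$. We need four standard facts, see \cite{bcr}, \cite{pd}.
\begin{enumerate}
\item[(F1)] (Artin) An element of $F$ which is non-negative at all orderings is a sum of squares.
\item[(F2)] (Baer--Krull) If $g\ne0$ and, at a given ordering, $g\not\approx h^2$ for all $h\in F$, then $g$ has the opposite sign at another ordering with the same $\cO$ and $\st$.
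\item[(F3)] (Artin--Lang) Finitely many elements of $K$ which are positive at an ordering are all defined and positive at some point of $\dR^d$. Hence there is a sequence of such points along which finitely many given $f\in\cO$ tend to $\st f$.
\item[(F4)] (\L ojasiewicz) Let $f,g$ be polynomials on a compact semialgebraic set. If $f$ vanishes there wherever $g$ does, then $|f|^k\le C|g|$ there for some $k$ and $C$.
\end{enumerate}

\begin{lemma}\label{eig}
Fix an ordering of $K$. Let $X\in M_n(\dC(q))$ be hermitian, and let $\mu$ be an eigenvalue of $X$ in the real closure of $K$. Then $\mu\approx f$ for some $f\in K$. If $\mu<g\in K$, there is $\xi\in(\cO+\img\cO)^n$, with one entry equal to $1$, such that $\xi^*X\xi<g|\xi|^2$.
\end{lemma}
\begin{proof}
Order the eigenvalues by decreasing absolute value. By the Cauchy--Binet formula, the sum of the squared moduli of the $k\times k$ minors of $X$ is the $k$-th elementary symmetric function of the $\mu_i^2$, which is $\approx(\mu_1\cdots\mu_k)^2$. A sum of squares is $\approx$ its largest term. So each $\mu_1\cdots\mu_k$ is $\approx$ an element of $K$, and the first claim follows.

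For the second, diagonalize $X-g$ by congruence over $\dC(q)$ to find a negative vector, and divide it by an entry of largest modulus.
\end{proof}

We fix $m$ with $1\le m\le d$. The indices $j,l$ run from $1$ to $m$, and $\nabla=(\partial_1,\dots,\partial_m)$, $\Delta=\sum_j\partial_j^2$. The remaining variables are parameters. Let $\cG$ be the convex cone of finite sums $\sum_i|\nabla\chi_i|^2$ with $\chi_i\in H$.

\begin{defn}
A \emph{family} is a finite set $\cF$ of non-zero real polynomials which contains $q_1$ and all non-zero $\partial_jG$ for $G\in\cF$. Its \emph{weight} is
$$\Lambda=\Lambda_\cF=\sum_{G\in\cF}|\nabla G/G|^2.$$
An element $f\in K^\times$ is \emph{tame} for $\cF$ if $|\nabla f/f|^2\lesssim\Lambda$ and $\partial_j\partial_lf/f\lesssim\Lambda$ at all orderings.
\end{defn}

Every finite set of non-zero polynomials lies in a family. For $G\in\cF$, telescoping gives
\begin{equation}\label{tele}
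(\partial^\beta G/G)^2\le\Lambda^{|\beta|}.
\end{equation}
So the tame elements form a multiplicative group containing $\cF$. Sums of squares of tame elements are tame; in particular $\Lambda$ is tame. We put
\begin{equation}\label{wU}
w=-\frac{\nabla\Lambda}{4\Lambda},\qquad
U=\dv w+|w|^2=-\frac{\Delta\Lambda}{4\Lambda}+\frac{5|\nabla\Lambda|^2}{16\Lambda^2}.
\end{equation}
Then $|w|^2\lesssim\Lambda$ and $U\lesssim\Lambda$ at all orderings.

\section{Orderings of the Rational Function Field}\label{walls}

In this section a family $\cF$ is fixed.

\begin{defn}
An ordering of $K$ is a \emph{wall ordering} for $\cF$ if $|\nabla\chi|^2\ll\Lambda$ for all $\chi\in H$.
\end{defn}

\begin{lemma}\label{absorb}
Suppose that $h\in K$ is positive at all wall orderings, and that $h>0$ or $h\lesssim\Lambda$ at each of the other orderings. Then $h+g\succeq0$ for some $g\in\cG$.
\end{lemma}
\begin{proof}
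At each ordering we have $h+g>0$ for some $g\in\cG$. By compactness finitely many $g$ suffice. Add them and apply (F1).
\end{proof}

The next lemma says that at a wall ordering every rational function behaves like an integer power of the distance $t$ to a single hyperplane.

\begin{lemma}\label{wall}
At a wall ordering there is $t\in K$ with $t>0$, $t^2\approx\Lambda^{-1}$ and $\st|\nabla t|^2=1$. The ideal $\gn$ of $\cO$ generated by all $t\partial_j\chi$, $\chi\in\cO$, is proper. There is a homomorphism $\sigma:K^\times\to\dZ$ which vanishes on $\cO^\times$, with $\sigma(t)=1$ and $0\le\sigma(G)\le\deg G$ for polynomials $G$, such that:
\begin{enumerate}
\item[\rm(i)] For $f\in K^\times$ and $s=\sigma(f)$,
$$t^{|\beta|}\partial^\beta f/f\equiv s(s-1)\cdots(s-|\beta|+1)(\nabla t)^\beta\pmod\gn.$$
\item[\rm(ii)] If $\chi\in K$ and $\nabla\chi\ne0$, then $\sigma(|\nabla\chi|^2)\ne-2$.
\item[\rm(iii)] The ideal $\gn$ is generated by the non-zero $z\in\cO$ with $\sigma(z)\ne0$, and it is radical.
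\end{enumerate}
\end{lemma}
\begin{proof}
Take $G\in\cF$ of least degree with $|\nabla G/G|^2\approx\Lambda$, and $j_0$ with $|\partial_{j_0}G|$ maximal. For $t=G/\partial_{j_0}G$ we have $t^2\approx\Lambda^{-1}$ and
\begin{equation}\label{gradt}
\nabla t=\frac{\nabla G}{\partial_{j_0}G}-t\,\frac{\nabla\partial_{j_0}G}{\partial_{j_0}G}.
\end{equation}
The last term is infinitesimal by minimality. So $\nabla t\in\cO^m$ and $\partial_{j_0}t$ is a unit. We normalize $t$ by a real factor. Each $\chi\in\cO$ is the quotient of $\chi/(1+\chi^2)\in H$ by $1/(1+\chi^2)\in H\cap\cO^\times$. Hence $t\nabla\chi$ is infinitesimal, and $\gn$ is proper.

We claim that $v_f:=t\nabla f/f\in\cO^m$ for all $f\in K^\times$. Otherwise let $G'$ be a polynomial of least degree for which this fails, and put $t'=G'/\partial_lG'$ with $|\partial_lG'|$ maximal. Then $t'\ll t$, and $\partial_lt'\approx1$ as in (\ref{gradt}). Therefore $t\partial_l(t'/t)=\partial_lt'-(t'/t)\partial_lt$ is a unit lying in $\gn$, a contradiction.

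(i): For $v=v_f$ we have $(\partial_jt)v_l-(\partial_lt)v_j=t\partial_jv_l-t\partial_lv_j\in\gn$. So $v_f\equiv s_f\nabla t$, where $s_f=v_{j_0}/\partial_{j_0}t\in\cO$. The elements $g_\beta=t^{|\beta|}\partial^\beta f/f$ satisfy
$$g_{\beta+e_j}=t\partial_jg_\beta+(v_j-|\beta|\partial_jt)g_\beta.$$
By induction they lie in $\cO$, and (i) holds with $s_f$ in place of $s$. If $f$ is a polynomial of degree $N$, it follows that $\prod_{i=0}^N(s_f-i)\in\gn$. Exactly one factor is a non-unit, so $s_f$ is congruent to an integer $\sigma(f)\in[0,N]$. Since $s_{fg}=s_f+s_g$, $s_t=1$, and $s_f\in\gn$ for units $f$, this defines $\sigma$ with the stated properties.

(ii): Let $|\partial_j\chi|$ be maximal and suppose that $\sigma(\partial_j\chi)=-1$. Put $\nu=\st\nabla t$. By (i), $\st(t\partial_l\partial_j\chi/\partial_j\chi)=-\nu_l$. By (i) for $\partial_l\chi$, this number vanishes if $\nu_j=0$. As $\nu\ne0$, we conclude that $\nu_j\ne0$.

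We use the Gauss extension of the valuation to $K(y)$, with residue field $\dR(y)$. Reduction commutes with $d/dy$. By (i) and Taylor's formula, $f(q+tye_j)/f(q)$ reduces to $(1+\nu_jy)^{\sigma(f)}$. We can therefore write
$$\chi(q+tye_j)-\chi(q)=cP(y)/Q(y),$$
where $c\in K^\times$, $P,Q\in\cO[y]$, $P(0)=0$, $Q(0)=1$, and $P$ has non-zero reduction. The reduction of $P/Q$ is a non-constant rational function. Its derivative is the reduction of $c^{-1}t(\partial_j\chi)(q+tye_j)$, hence a non-zero multiple of $(1+\nu_jy)^{-1}$. This is impossible.

(iii): If $z\in\cO$ and $\sigma(z)\ne0$, then $z\approx t\partial_{j_0}z\in\gn$ by (i). Conversely, the largest entry of $t\nabla\chi\neq0$ has $\sigma\ne0$ by (ii). This proves the first claim.

Now let $0\ne\eps\in\cO$ and $\eps^k\in\gn$. We may assume $\sigma(\eps)=0$. There is $z\in\cO$ with $\eps^k\lesssim z$ and $\sigma(z)\ne0$. Since $\eps\ll1$, there is a largest $i$ with $z'=z/\eps^i\in\cO$. Then $\eps\ll z'$ and $\sigma(z')\ne0$, so $\eps\in\gn$.
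\end{proof}

Since $\sigma(\Lambda)=-2$, we obtain from (i) that at a wall ordering
\begin{equation}\label{atwall}
tw\equiv\tfrac12\nabla t,\quad t^2U\equiv-\tfrac14|\nabla t|^2\pmod\gn,\qquad
\st(t^2\Lambda)\le\sum_{G\in\cF}(\deg G)^2.
\end{equation}

\section{Hardy Inequalities as Sums of Squares}\label{hardy}

From now on $A_1,\dots,A_m\in\dR[q]$, and $\pi_j=p_j-A_j$, $L=\sum_j\pi_j^2$. Thus $\img[\pi_j,f]=\partial_jf$ for $f\in K$.

\subsection{} We begin with the operator $L$ itself.

\begin{lemma}\label{basic}
For each family there is a real $C$ with $\Lambda\preceq CL$. Moreover, $g\preceq L$ for all $g\in\cG$.
\end{lemma}
\begin{proof}
Fix $j$ and denote $\partial_j$ by a prime. By (\ref{sq}), $\pi_j^2\succeq-h'-h^2$ for $h\in K$. Let $G$ be a polynomial of degree $N\geq1$ in $q_j$, and put $\ell_i=G^{(i+1)}/G^{(i)}$ for $0\le i\le N$. Then $\ell_N=0$ and $\ell_i'=\ell_i\ell_{i+1}-\ell_i^2$ for $i<N$. For $h=c\sum_i\ell_i$ we get
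$$-h'-h^2=\frac c2\Bigl(\ell_0^2+\sum_{i<N}(\ell_i-\ell_{i+1})^2\Bigr)-c^2\Bigl(\sum_i\ell_i\Bigr)^2.$$
For small $c>0$ this is a positive definite form in $\ell_0,\dots,\ell_{N-1}$. Hence $(f'/f)^2\preceq C_f\pi_j^2$ for polynomials $f$, and then for all $f\in K^\times$. This proves the first claim.

Next let $\chi\in H$, with $|\chi|\le1$ and $\chi'\ne0$. For a positive integer $k$ the function $\varphi(s)=\frac k4\cot(k\arctan s)$ is rational, and $-d\varphi/ds=(k^2/4+4\varphi^2)/(1+s^2)$. With $h=\chi'\varphi(\chi)$ and $\ell=\chi''/\chi'$, (F1) gives
$$\pi_j^2\succeq-h'-h^2\succeq\frac{k^2}8\chi'^2+h^2-\ell h\succeq\frac{k^2}8\chi'^2-\frac{\ell^2}4.$$
Here $\ell^2\preceq C\pi_j^2$ with $C$ independent of $k$. So $\chi'^2\preceq\eps\pi_j^2$ for every $\eps>0$, which implies the second claim.
\end{proof}

\subsection{} Now fix a family. With $w$ and $U$ as in (\ref{wU}), put
$$D_j=\pi_j+\img w_j,\qquad L_0=\sum_jD_j^*D_j=L+U,\qquad \Delta_w\psi=\Delta\psi+2w\cdot\nabla\psi.$$
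By (\ref{atwall}), passing from $L$ to $L_0$ subtracts the full critical Hardy potential at all wall orderings. We show that the second part of Lemma \ref{basic} nevertheless survives. Applying (\ref{sq}) with $h=w_j-\kappa\partial_j\psi$ gives
\begin{equation}\label{ric}
\kappa\Delta_w\psi-\kappa^2|\nabla\psi|^2\preceq L_0\qquad(\psi\in K,\ \kappa\in\dR).
\end{equation}

\begin{prop}\label{crit}
We have $f\preceq L_0$ for all $f\in\cG$.
\end{prop}
\begin{proof}
Since $H$ is a real vector space, it suffices to treat $f=|\nabla\chi|^2\ne0$ with $\chi\in H$. Choose a family $\cF_1\supseteq\cF$ containing numerators and denominators of $\chi$ and of the non-zero $\partial_j\chi$. Let $\Lambda_1$ be its weight. Then $\psi=f/\Lambda_1$ lies in $H$. It is the sum of the squares of the non-zero elements
$$z=\frac{\partial_j\chi\,\partial_lG}{G\Lambda_1},\qquad G\in\cF_1.$$
These lie in $H$, and they and $\psi$ are tame for $\cF_1$.

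For $g\in\cG$, Lemma \ref{basic} gives $z^2g\preceq zLz=\sum_j(\pi_jz)^*(\pi_jz)$. Also $\pi_jz=zD_j-\img z(w_j+\partial_jz/z)$. Using (\ref{cs}) and (F1) and summing over $z$, we find a constant $C_0>0$ such that
\begin{equation}\label{psig}
\psi g\preceq C_0(L_0+f)\quad\text{for all }g\in\cG.
\end{equation}

Consider a wall ordering for $\cF_1$, with the data of Lemma \ref{wall}. The integer $s=\sigma(\psi)=\sigma(f)+2$ is even because $\psi$ is a sum of squares, and it is non-zero by Lemma \ref{wall}(ii). As $\psi\ll1$, we have $t^2|\nabla\psi|^2/\psi\ll1$. If $\Lambda\approx\Lambda_1$, then $tw\equiv\frac12\nabla t$ and $\st(t^2\Delta_w\psi/\psi)=s^2$. If $\Lambda\ll\Lambda_1$, then $tw$ is infinitesimal and this standard part is $s(s-1)$. In both cases it is at least $2$.

Put $N=\sum_{G\in\cF_1}(\deg G)^2$ and $\kappa=N(2C_0+1)$. By the preceding paragraph and (\ref{atwall}), the element
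$$h=\frac{\kappa\Delta_w\psi-\kappa^2|\nabla\psi|^2}{\psi}-\frac\kappa N\Lambda_1$$
is positive at all wall orderings for $\cF_1$. It is $\lesssim\Lambda_1$ at all orderings. Lemma \ref{absorb} gives $g\in\cG$ with $\psi(h+g)\succeq0$. By (\ref{ric}) and (\ref{psig}),
$$(2C_0+1)f\preceq L_0+\psi g\preceq(C_0+1)L_0+C_0f,$$
that is, $f\preceq L_0$.
\end{proof}

Let $\cJ$ be the set of $g\in K$ such that $Cg\preceq L_0$ for all $C\in\dR$.

\begin{lemma}\label{J}
At an ordering which is not a wall ordering, $\Lambda\lesssim g$ for some $g\in\cJ$. At a wall ordering, for each $z\in\gn$ there is $g\in\cJ$ with $z\Lambda\lesssim g$.
\end{lemma}
\begin{proof}
Proposition \ref{crit} shows that $\cG\subseteq\cJ$, which gives the first claim. Together with (\ref{ric}) it also shows that $\Delta_w\chi\in\cJ$ for $\chi\in H$. In the second claim we may assume $\sigma(z)\ne0$, by Lemma \ref{wall}(iii). For $\chi=z/(1+z^2)$ we then have $\st(t^2\Delta_w\chi/\chi)=\sigma(z)^2$, so $\Delta_w\chi\approx z\Lambda$.
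\end{proof}

\subsection{} For $e\in\dR^m$ put $\pi_e=\sum_je_j\pi_j$. The magnetic field is the antisymmetric form $\bB(e,e')=\img[\pi_e,\pi_{e'}]\in\dR[q]$. The usual bound $\pi_e^2+\pi_{e'}^2\succeq\bB(e,e')$ leaves no room for errors. We double it by inverting a differential operator.

\begin{lemma}\label{mag}
If $e,e'$ are orthonormal and $B=\bB(e,e')\ne0$, then
$$\pi_e^2+\pi_{e'}^2\succeq2B-\tfrac14|\nabla B/B|^2.$$
\end{lemma}
\begin{proof}
Put $a=\pi_e$, $y=\pi_{e'}$ and $\delta=\img[a,\cdot\,]$, so that $\delta y=B$. Let $\ell=e\cdot\nabla B/B$, $\lambda=e'\cdot\nabla B/B$ and $\zeta=\ell+\img\lambda$. The non-zero hermitian element $u=\frac12(yB^{-1}+B^{-1}y)$ satisfies
$$y=Bu-\tfrac\img2\lambda=uB+\tfrac\img2\lambda,\qquad \delta u=1-\tfrac12(u\ell+\ell u).$$
For $r=u^{-1}$ it follows that
$$yr+ry=2B-\tfrac\img2(\lambda r-r\lambda),\qquad \delta r=-r^2+\tfrac12(\ell r+r\ell).$$
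With $h=\frac12r-y$, formula (\ref{sq}) now gives
$$(a+\img h)^*(a+\img h)=a^2+y^2-2B-\tfrac14r^2+\tfrac14(\zeta r+r\zeta^*).$$
Adding $\frac14(r-\zeta)(r-\zeta)^*$, we obtain $a^2+y^2-2B+\frac14(\ell^2+\lambda^2)\succeq0$.
\end{proof}

For a real antisymmetric form $M$ on $\dR^m$, let $\tr^+M$ be the sum of the positive eigenvalues of $\img M$. This is the bottom of the spectrum of the magnetic Laplacian $L_M$ with constant field $M$. For an orthonormal basis $E=(e_i)$ put $b_E(M)=\sum_{i\le m/2}M(e_{2i-1},e_{2i})$. Then $b_E(M)=\tr^+M$ for a suitable $E$. By compactness of the unit sphere we can fix a finite set $\cE$ of orthonormal bases such that
$$\max_{E\in\cE}b_E(M)\ge\tfrac34\tr^+M\quad\text{for all }M.$$
We write $b_E=b_E(\bB)$, and $|\bB|^2$ for the sum of the squares of the entries of $\bB$. At a given ordering we put $b=\max_{E\in\cE}b_E$. Then $b\ge0$ and $b^2\approx|\bB|^2$.

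\section{Lower Bounds for the Potential}\label{test}

In this section $V\in M_n(\dC(q))$ is hermitian, and we assume:
\begin{enumerate}
\item[(P)] There is a non-zero $Z\in\dR[q]$ such that $ZV$ is a matrix polynomial and $\langle(L+V)\varphi,\varphi\rangle\ge0$ for all $\varphi\in C_c^\infty(\{Z\ne0\},\dC^n)$.
\end{enumerate}
By concentrating $\varphi$ in the last $d-m$ variables, we see that the same inequality holds on every translate of $\dR^m\subseteq\dR^d$.

Let $\xi\in\dC(q)^n$ have one entry equal to $1$, and let $g\in K^\times$. Put
$$Y=g-\xi^*V\xi/|\xi|^2,\qquad \eta=\sum_j|\partial_j\xi|^2.$$
Let $\cP$ consist of $Z$ and of numerators and denominators of the non-zero elements among $g$, $Y$, $\eta$, the entries of $\bB$, and the real and imaginary parts of the entries of $\xi$.

\begin{lemma}\label{limit}
Let $a_k\in\dR^d$ be points at which $Y>0$ and no member of $\cP$ vanishes, and let $\rho_k>0$. Suppose that for some $\nu\in\dR^m$ and integers $\sigma(G)\ge0$ we have, as polynomials in $y\in\dR^m$,
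$$G(a_k+\rho_ky)/G(a_k)\to(1+\nu\cdot y)^{\sigma(G)}\quad(G\in\cP).$$
Suppose further that $\rho_k^2\eta(a_k)\to0$, $\rho_k^2g(a_k)\to c$ and $\rho_k^2\bB(a_k)\to M$, where $\nu=0$ or $M=0$. Then
$$L_M+c(1+\nu\cdot y)^{\sigma(g)}\ge0\quad\text{on }C_c^\infty(\{1+\nu\cdot y>0\}),$$
where $\sigma(g)$ is the exponent of the numerator of $g$ minus that of its denominator.
\end{lemma}
\begin{proof}
Let $\varphi$ be such a test function, and substitute $q=a_k+\rho_ky$. For large $k$ no member of $\cP$ vanishes on the support of $\varphi$, and $Y>0$ there. Uniformly on this support, $\rho_k^2\eta\to0$ and $\rho_k^2g\to c(1+\nu\cdot y)^{\sigma(g)}$. The rescaled magnetic fields converge to $M$ as polynomials. After passing to the radial gauge by factors $e^{\img\vartheta_k}$, the rescaled vector potentials converge as well.

Apply (P) to $e^{\img\vartheta_k}\varphi\,\xi/|\xi|$. We have $\xi^*V\xi/|\xi|^2<g$, and $\sum_j|\partial_j(\xi/|\xi|)|^2\le\eta$ because $|\xi|\ge1$. Multiplying by $\rho_k^2$ and letting $k\to\infty$ gives the assertion.
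\end{proof}

\begin{prop}\label{lower}
There are a family $\cF$ and a real $C>0$ such that, at every ordering, all eigenvalues $\mu$ of $V$ satisfy $\mu>-\frac32b-C\Lambda_\cF$.
\end{prop}
\begin{proof}
Positive definiteness of $V+\frac32b_E+C\Lambda_\cF$ is an open condition on the ordering, and it persists when $\cF$ and $C$ are enlarged. By compactness it suffices to find $\cF$ and $C$ for one given ordering.

Let $\mu$ be the least eigenvalue. We may assume $\mu<-\frac32b$. By Lemma \ref{eig} there is $s\in K$ with $s>0$ and $s\approx\mu$. If $s\lesssim\Lambda_\cF$ for some $\cF$, we are done. Suppose that $\Lambda_\cF\ll s$ for all $\cF$. By (\ref{tele}), $(\partial^\beta G/G)^2\ll s^{|\beta|}$ for all non-zero polynomials $G$ and all $\beta\ne0$. In particular $|\nabla\chi|^2\ll s$ for $\chi\in\cO$.

Put $M=\st(\bB/s)$. The number $\st(\mu/s)$ is negative and at most $-\frac98\tr^+M$. So there is a real $c<-\tr^+M$ with $\mu<g:=cs$. Choose $\xi$ by Lemma \ref{eig}. Then $Y>0$ and $\eta\ll s$. By (F3) there are points $a_k$ for which Lemma \ref{limit} applies with $\rho_k=s(a_k)^{-1/2}$ and $\nu=0$. It gives $L_M+c\ge0$, which contradicts $c<-\tr^+M$.
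\end{proof}

At wall orderings we need a sharper bound. It says that $V$ can fall below the critical Hardy potential only by an amount which Lemma \ref{J} absorbs.

\begin{prop}\label{sharp}
Let $\cF$ be any family, and consider a wall ordering at which $b\lesssim\Lambda$. Then the entries of $t^2\bB$ lie in $\gn$. If $\mu<U$ is an eigenvalue of $V$, then $U-\mu\lesssim z\Lambda$ for some $z\in\gn$.
\end{prop}
\begin{proof}
The non-zero entries of $t^2\bB$ lie in $\cO$, and they have $\sigma\ge2$ because $\bB$ is polynomial. So they lie in $\gn$.

Suppose the second claim fails. By Lemma \ref{eig}, applied to $V-U$, there is $\eps\in\cO\setminus\gn$ with $0<2\eps<t^2(U-\mu)$. Since $\gn$ is a radical ideal of a valuation ring, each of its elements is $\ll\eps^k$ for all $k$. By (\ref{atwall}),
$$\mu<g:=-t^{-2}\bigl(\tfrac14|\nabla t|^2+\eps\bigr),\qquad\sigma(g)=-2.$$
Choose $\xi$ by Lemma \ref{eig}. Let $\omega$ be the sum of the squares of $t^2\eta$, of the entries of $t^2\bB$, and of the coefficients of the polynomials in $y$
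$$G(q+ty)/G(q)-(1+y\cdot\nabla t)^{\sigma(G)},\qquad G\in\cP.$$
Then $\omega\in\gn$ by Lemma \ref{wall}(i).

Fix a real $C>\eps$. Let $S\subseteq\dR^d$ be the semialgebraic set on which all these functions are defined, no member of $\cP$ vanishes, and
$$t>0,\quad Y>0,\quad 0<\eps<C,\quad\omega<1,\quad|\nabla t|<2.$$
We claim that there are $a_k\in S$ with $\omega(a_k)\to0$ and $\eps(a_k)\to\eps_0>0$. Otherwise (F4), applied to the closure of $(\eps,\omega)(S)$ in $\dR^2$, gives $\eps^k\le C'\omega$ on $S$ for some $k$ and $C'$. But $\eps^k>C'\omega$ holds at our ordering, hence at a point of $S$ by (F3). This proves the claim.

Passing to a subsequence, we have $\nabla t(a_k)\to\nu$. Lemma \ref{limit}, with $\rho_k=t(a_k)$ and $M=0$, gives
$$-\Delta-\frac{\frac14|\nu|^2+\eps_0}{(1+\nu\cdot y)^2}\ge0\quad\text{on }C_c^\infty(\{1+\nu\cdot y>0\}).$$
This is false for $\nu=0$. For $\nu\ne0$ it contradicts the optimality of the constant $\frac14$ in Hardy's inequality on a half-space.
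\end{proof}

\section{Artin's Theorem for Magnetic Schr\"odinger Operators}\label{artin}

\subsection{} We first prove a commutative gluing lemma. Let $F\supseteq\dR$ be a formally real field. We call $\cT\subseteq F$ \emph{convex} if $\sum_i\theta_ig_i\in\cT$ whenever $g_i\in\cT$, $\theta_i\in\sum F^2$ and $\sum_i\theta_i=1$. Fix a non-zero $R\in\sum F^2$. We call $g\in F$ \emph{dominated} if $g^2\lesssim R$ at all orderings.

\begin{lemma}\label{convex}
Let $\cT$ be convex, with $\cT-\sum F^2\subseteq\cT$. Suppose that at each ordering there is a dominated $g\in\cT$ with $g>0$ and $g^2\approx R$. Then $0\in\cT$.
\end{lemma}
\begin{proof}
We first show that at each ordering there is also a dominated $g'\in\cT$ with $g'<0$ and $g'^2\approx R$. Let $g$ be as in the hypothesis.

If $g\approx h^2$ with $h\in F$, then $s=h^2R/(R+h^4)$ is a dominated sum of squares with $s\approx g$. We take $g'=g-Cs$ for a large real $C$. Otherwise (F2) gives a second ordering, with the same $\cO$ and $\st$, at which $g<0$. Let $g'$ be the element provided by the hypothesis at the second ordering. Then $g'/g$ is a unit with negative standard part, so $g'<0$ at the first ordering.

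By compactness there are dominated $g_1,\dots,g_N\in\cT$ such that, at each ordering, both signs occur among the $g_i$ with $g_i^2\approx R$. The projection $P=(g_ig_k/\sum_rg_r^2)_{i,k}$ has entries in $H(F)$. Its standard parts at the various orderings form a compact set $\Pi\subseteq M_N(\dR)$. Each $P_0\in\Pi$ projects onto a vector having entries of both signs, so $\ker P_0$ contains a vector with positive entries.

A partition of unity gives a continuous map $\gamma:\Pi\to\dR^N$ such that $(I-P_0)\gamma(P_0)$ has positive entries for all $P_0\in\Pi$. By the Weierstrass theorem we may take $\gamma$ polynomial. The entries of $\theta=(I-P)\gamma(P)$ are then positive at all orderings, and $\sum_i\theta_ig_i=0$. Divide by $\sum_i\theta_i$ and use (F1).
\end{proof}

\subsection{} We can now prove the main result.

\begin{thm}\label{main}
Let $1\le m\le d$ and $A_1,\dots,A_m\in\dR[q_1,\dots,q_d]$, and let $V\in M_n(\dC(q))$ be hermitian. Suppose that
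$$x=\sum_{j=1}^m(p_j-A_j)^2+V$$
is non-negative on test functions supported outside the zero set of some non-zero polynomial. Then $x\in\sum M_n(\cD)^2$.

In particular, if $V$ is a matrix polynomial and $x$ is non-negative in the Schr\"odinger representation, then $c^*xc\in\sum M_n(\cW(d))^2$ for some non-zero $c\in\cW(d)$.
\end{thm}
\begin{proof}
Condition (P) holds. Take a family as in Proposition \ref{lower}, enlarged to contain the non-zero summands of all $b_E$, $E\in\cE$. Then $x=L_0+X$, where $X=V-U$.

The algebra $\cA=K[V]$ consists of commuting hermitian matrices. At every ordering $V$ is diagonalizable with eigenvalues in the real closure. Hence $\cA$ is a finite product of formally real fields. Define
$$\cS=\{f\in\cA:\ f\preceq\kappa L_0\text{ for some real }\kappa\in(0,1)\}.$$
It suffices to show that $-X\in\cS$.

\emph{Step 1: convexity of $\cS$.} Let $\chi_i\in\cA$ with $\sum_i\chi_i^2=1$. The entries of $\chi_i$ lie in $H+\img H$, and $D_j\chi_i=\chi_iD_j-\img\partial_j\chi_i$. By (\ref{cs}),
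$$\sum_i\chi_iL_0\chi_i\preceq(1+\eps)L_0+(1+\eps^{-1})\sum_{i,j}(\partial_j\chi_i)^2\preceq(1+2\eps)L_0.$$
For the second inequality, note that by Lagrange's identity the last sum is $\preceq$ its trace times the identity matrix. This trace lies in $\cG$, so Proposition \ref{crit} applies. Taking $\eps$ small, we see that $\sum_i\chi_i^2f_i=\sum_i\chi_if_i\chi_i\in\cS$ whenever all $f_i\in\cS$.

\emph{Step 2: elements of $\cS$.} Clearly $0\in\cJ\subseteq\cS$ and $\cS-\sum\cA^2\subseteq\cS$. Lemma \ref{mag} and $U\lesssim\Lambda$ give a real $C_1$ with $2b_E-C_1\Lambda\preceq L_0$ for all $E\in\cE$. By Step 1,
$$f_E:=\tfrac78\,\theta\,(2b_E-C_1\Lambda)\in\cS,\qquad\text{where }\theta=\frac{|\bB|^2}{|\bB|^2+\Lambda^2}.$$

\emph{Step 3: reduction to orderings.} Applied to idempotents, Step 1 shows that an element of $\cA$ lies in $\cS$ if and only if its components in the field factors do. Fix one factor $F$, and use the same letters for the components in $F$. We may assume $X\ne0$. We shall apply Lemma \ref{convex} to
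$$\cT=X+(\cS\cap F),\qquad R=X^2+\sum_{E\in\cE}f_E^2.$$
Fix an ordering of $F$. It restricts to an ordering of $K$, and $X$ becomes $\mu-U$ for an eigenvalue $\mu$ of $V$. Let $y$ be an element of largest absolute value among $X$ and the $f_E$. We need a dominated element of $\cT$ which is positive and $\approx y$.

If $X>0$ and $X\approx y$, we take $X$. So assume that $X<0$ or $X\ll y$. By Proposition \ref{lower} there is a real $C_2$ with
\begin{equation}\label{Xlow}
X>-\tfrac32b-C_2\Lambda.
\end{equation}

\emph{Step 4: the case $\Lambda\ll b$.} Here $\st\theta=1$ and $\max_E|f_E|\approx b$. Our assumption and (\ref{Xlow}) give $X\lesssim b$, so $y\approx b$. For $E$ with $b_E=b$ we have
$$\st\bigl((X+f_E)/b\bigr)\ge\tfrac74-\tfrac32>0.$$
Thus $X+f_E$ is the required element.

\emph{Step 5: the case $b\lesssim\Lambda$.} Here $f_E\lesssim\theta\Lambda$, and our assumption and (\ref{Xlow}) give $y\lesssim\Lambda$. At a wall ordering, Proposition \ref{sharp} shows that $\theta\in\gn$, and also that $X\lesssim z\Lambda$ with $z\in\gn$ if $X<0$. Hence in that case $y\lesssim z\Lambda$ for some $z\in\gn$.

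By Lemma \ref{J}, for either kind of ordering there is $g\in\cJ$ with $y\lesssim g$. The element $h=yg/(y^2+g^2)$ satisfies $|h|\le\frac12$ at all orderings of $F$. For real $C$ the product $Chg$ is therefore a convex combination of $Cg$ and $-Cg$, so it lies in $\cS$. Moreover $hg=yg^2/(y^2+g^2)$ is dominated, and $hg\approx y$ at our ordering. Hence $X+Chg$ is the required element for a suitable $C\in\dR$.

Lemma \ref{convex} gives $0\in\cT$ for each factor, so $-X\in\cS$.
\end{proof}

\begin{thm}\label{order2}
A Positivstellensatz of type II holds for every $x\in\cW(d)_+$ of order at most two whose second order coefficients are constant.
\end{thm}
\begin{proof}
Linear changes of the variables $q$ and real translations of $p$ preserve $\cW(d)_+$. Large translations show that the second order part is positive semidefinite. So we may assume that
$$x=\sum_{i=1}^mp_i^2-\sum_{i=1}^d(A_ip_i+p_iA_i)+V_0$$
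with real polynomials $A_i$ and $V_0$. For $i>m$, translating $p_i$ gives $x-2\lambda A_i\ge0$ for all real $\lambda$, so $A_i=0$. Now apply Theorem \ref{main} if $m\ge1$, and Artin's theorem if $m=0$.
\end{proof}

\section{A Positivstellensatz for Operators of Higher Order}\label{ho}

In this section $m=d$ and $A_j=0$, so that $L=\sum_jp_j^2$.

\begin{lemma}\label{power}
For each family and each $r\ge1$ there is a real $c_r>0$ such that $\Lambda^{r-1}(c_r\Lambda+g)\preceq L^r$ for all $g\in\cG$.
\end{lemma}
\begin{proof}
The case $r=1$ follows from Lemma \ref{basic}. If the claim holds for $r$, then
$$L^{r+1}=\sum_jp_jL^rp_j\succeq c_r\sum_jp_j\Lambda^rp_j.$$
Put $v=r\nabla\Lambda/(2\Lambda)$ and $U_r=\dv v+|v|^2$. Let $\tau$ be the automorphism of $\cD$ with $\tau(q_j)=q_j$ and $\tau(p_j)=p_j-\img v_j$. One checks on generators that $\Lambda^r\tau(y^*)=\tau(y)^*\Lambda^r$. So the map $\Phi(y)=\Lambda^r\tau(y)$ sends $y^*y$ to $\tau(y)^*\Lambda^r\tau(y)$, and it preserves $\preceq$. A direct computation gives
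$$\Phi(L+U_r)=\sum_jp_j\Lambda^rp_j.$$
We have $U_r\lesssim\Lambda$ at all orderings, and $\st(t^2U_r)=r+r^2>0$ at wall orderings. By Lemma \ref{absorb}, $U_r+g_0\succeq0$ for some $g_0\in\cG$. The case $r=1$ now yields $L+U_r\succeq c_1\Lambda+g$ for all $g\in\cG$. Applying $\Phi$ completes the induction, with $c_{r+1}=c_rc_1$.
\end{proof}

\begin{thm}\label{higher}
Let $P$ be a real polynomial of degree $2r\ge2$ with positive definite leading form, and let $V$ be any real polynomial. If $x=P(p)+V(q)\in\cW(d)_+$, then a Positivstellensatz of type II holds for $x$.
\end{thm}
\begin{proof}
If $V$ is constant, this is Artin's theorem in $\dR(p)$. Let $V$ be non-constant. Artin's theorem gives real numbers $c>0$ and $C$ with $P(p)\succeq cL^r-C$. Choose a family containing $V_0=V-C$.

We claim that $V_0>0$ or $V_0\lesssim\Lambda^r$ at each ordering. Otherwise (F3) gives points $a_k$ with $V_0(a_k)<0$ and $\rho_k^2\Lambda(a_k)\to0$, where $\rho_k=|V_0(a_k)|^{-1/(2r)}$. By (\ref{tele}), $\rho_k^{2r}V_0(a_k+\rho_ky)\to-1$ as polynomials in $y$. The terms of highest degree show that $\rho_k\to0$. In the variable $y$, the operators $\rho_k^{2r}x$ therefore tend to $P_{2r}(p)-1$, where $P_{2r}$ is the leading form of $P$. This operator is not non-negative, which proves the claim.

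At a wall ordering $\sigma(V_0)\ge0>\sigma(\Lambda^r)$, so there $V_0>0$ or $V_0\ll\Lambda^r$. Hence Lemma \ref{absorb} applies to $h=\Lambda^{1-r}V_0+cc_r\Lambda$, and gives $g\in\cG$ with $h+g\succeq0$. By Lemma \ref{power},
\[x\succeq cL^r+V_0\succeq\Lambda^{r-1}(h+g)\succeq0.\qedhere\]
\end{proof}

\section{A Counterexample to a Question of Savchuk and Schm\"udgen}\label{ce}

As in \cite{ss}, let $\sum_{nc}\cW(d)^2$ be the smallest quadratic module which is closed under products of commuting elements. Write $q=q_1$ and $p=p_1$, and consider the hermitian element $T=(1+q^2)p-\img q$. Since $\img[T,q]=1+q^2$, formula (\ref{sq}) gives
$$a_\pm:=(T\pm\tfrac32)^2-1=(T\pm\tfrac32-\img q)^*(T\pm\tfrac32-\img q).$$

\begin{thm}\label{counter}
The hermitian squares $a_+$ and $a_-$ commute, but $a_+a_-\notin\cW(d)_+$. In particular, $\sum_{nc}\cW(d)^2\not\subseteq\cW(d)_+$ for every $d\ge1$.
\end{thm}
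\begin{proof}
Both elements are polynomials in $T$, and $a_+a_-=T^4-\frac{13}2T^2+\frac{25}{16}$. By taking tensor products of test functions we may assume $d=1$.

Let $I=(-\frac\pi2,\frac\pi2)$. The substitution $\varphi(\tan s)=u(s)\cos s$ is a unitary map from $L^2(I)$ onto $L^2(\dR)$. It carries $C_c^\infty(I)$ onto $C_c^\infty(\dR)$ and $-\img\,d/ds$ to $T$. Hence
$$\langle a_+a_-\varphi,\varphi\rangle=\int_I\Bigl(|u''|^2-\frac{13}2|u'|^2+\frac{25}{16}|u|^2\Bigr)ds.$$
For $u=\cos^2s$ the right-hand side equals
$$2\pi-\frac{13}2\cdot\frac\pi2+\frac{25}{16}\cdot\frac{3\pi}8=-\frac{85\pi}{128}.$$
Since $u$ and $u'$ vanish at both endpoints, $u$ is a limit of functions from $C_c^\infty(I)$ in the Sobolev space $H^2(I)$. So the integral is negative for some of these functions.
\end{proof}

\section{Some Problems}\label{probs}

Lemma \ref{basic} uses that repeated differentiation annihilates every polynomial. For second order operators with variable principal part this is no longer available, and the first question is the following.

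\smallskip
\noindent{\bf Problem 1:} {\it Let $X$ be a real polynomial vector field and $\chi\in H$. Is $(X\chi)^2\preceq X^*X$?}

\smallskip
In Theorem \ref{main} the magnetic potential is scalar and polynomial. It is needed to be scalar in Lemma \ref{mag} and polynomial in Proposition \ref{sharp}.

\smallskip
\noindent{\bf Problem 2:} {\it Does Theorem \ref{main} hold when the $A_j$ are hermitian matrices of rational functions?}

\smallskip
Theorem \ref{counter} leaves room for a version with denominators.

\smallskip
\noindent{\bf Problem 3:} {\it Is $\sum\cD^2$ closed under products of commuting elements?}

\end{document}
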